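\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\sC{\mathscr{C}}
\newcommand\sE{\mathscr{E}}
\newcommand\sG{\mathscr{G}}
\newcommand\sH{\mathscr{H}}
\newcommand\sL{\mathscr{L}}
\newcommand\sM{\mathscr{M}}
\newcommand\sU{\mathscr{U}}
\newcommand\sX{\mathscr{X}}
\newcommand\sY{\mathscr{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\U}{U}

\begin{document}

\title[Flat connections without Coulomb gauges]{Small Critical Curvature and Flat Connections Without Coulomb Gauges}
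\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group and $X$ be a closed Riemannian manifold of dimension $d\geq 2$. Feehan proved that a principal $G$-bundle over $X$ is flat if it carries a connection whose curvature is small in $L^{d/2}$ (in $L^{s_0}$ with $s_0>1$ when $d=2$). We give a short, self-contained proof that uses neither Coulomb gauges nor elliptic estimates. Radial gauges provide a measurable isomorphism with a flat bundle, and finitely many averagings make that isomorphism smooth. The argument only requires the curvature to be small in the scale-invariant $L^1$ Morrey norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

Uhlenbeck \cite[Corollary 4.3]{UhlChern} showed that a principal bundle over a closed manifold of dimension $d$ admits a flat connection if it admits a connection with sufficiently small curvature in $L^p$, where $p>d/2$. The first main theorem of Feehan's article \cite{Feehan} reaches the scale-invariant exponent $p=d/2$. At that exponent the natural Sobolev bounds no longer control gauge transformations uniformly, so there is a danger that the topology of the bundle is lost in a limit. The purpose of this article is to rule that out by an elementary argument.

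\subsection{Existence of a flat connection at the critical exponent}
\label{subsec:Main_results}

We shall prove the following.

\begin{mainthm}[Flat connections on bundles with $L^{d/2}$-small curvature]
\label{mainthm:Critical}
(See Feehan \cite[Theorem 1]{Feehan}.)
Let $G$ be a compact Lie group and $(X,g)$ be a closed, smooth Riemannian manifold of dimension $d\geq2$. Put $s_0=d/2$ if $d\geq3$, and let $s_0>1$ be arbitrary if $d=2$. Then the following holds for some $\eps=\eps(g,G)\in(0,1]$. If a smooth principal $G$-bundle $P$ over $X$ carries a $W^{1,q}$ connection $A$, with $q\in(d/2,\infty]$, such that
\[
\|F_A\|_{L^{s_0}(X)}\leq\eps,
\]
then $P$ carries a $C^\infty$ flat connection.
\end{mainthm}

The statement in \cite{Feehan} provides a $W^{1,q}$ flat connection and, for suitable $q$, a $W^{2,q}$ gauge transformation that makes it smooth. Theorem \ref{mainthm:Critical} includes both assertions, since one can take the identity gauge transformation.

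Our proof sees the curvature only through the Morrey norm
\[
[F_A]:=\sup_{x\in X,\ r>0}\ r^{2-d}\int_{B^g_r(x)}|F_A|\,d\vol_g,
\]
where $B^g_r(x)\subset X$ is the geodesic ball. Thus we obtain Theorem \ref{mainthm:Critical} from a stronger result.

\begin{mainthm}[Flat connections on bundles with Morrey-small curvature]
\label{mainthm:Morrey}
For $G$ and $(X,g)$ as above, there is a constant $\eps_0=\eps_0(g,G)>0$ such that every smooth principal $G$-bundle over $X$ with a smooth connection $A$ obeying $[F_A]\leq\eps_0$ carries a $C^\infty$ flat connection.
\end{mainthm}

When $d=2$, the norm $[F_A]$ is just $\|F_A\|_{L^1(X)}$, so the endpoint $s_0=1$ is covered too.

\begin{rmk}[Previous proofs]
\label{rmk:Previous_proofs}
The proof in \cite[Section 2]{Feehan} rests on three results:
\begin{enumerate}
\item Uhlenbeck's theorem on the existence of local Coulomb gauges \cite[Theorem 1.3]{UhlLp};
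\item a $W^{2,p}$ elliptic estimate, with $p>d/2$, for the transition functions between Coulomb gauges, related to work of Taubes \cite{Taubes}, Rivi\`ere \cite{Riviere}, and Shevchishin \cite{Shevchishin};
\item Uhlenbeck's patching theorem for uniformly close cocycles \cite[Proposition 3.2]{UhlLp}.
\end{enumerate}
Sil \cite{Sil_critical} also uses Coulomb gauges and elliptic regularity to obtain a flatness criterion at the critical exponent. In \cite[Theorem 5]{Sil_Morrey} he extends it to curvature that is small in the scale-invariant $L^m$ Morrey norm, for $\max\{1,\sqrt d/2\}<m\leq d/2$. His results apply to discontinuous bundles as well, which we do not consider. Yang \cite{Yang} treats curvature that is small in $L^\infty$. Theorem \ref{mainthm:Morrey} is the case $m=1$, which we have not found in the literature. Its proof uses none of the three results above.
\end{rmk}

\begin{rmk}[Sources of the method]
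\label{rmk:Sources}
The closest antecedent of our argument is the work of Tao and Tian \cite{TaoTian} on removal of singularities. The idea of averaging radial gauges inductively along a geometric sequence of scales, under a Morrey bound on the curvature, is theirs. They use it to approximate a singular connection by smooth ones, and then pass to a Coulomb gauge. Mollifying a map of small mean oscillation and projecting it back to its target is the device of Schoen and Uhlenbeck \cite{SchoenUhlenbeck} and Brezis and Nirenberg \cite{BrezisNirenberg}, and our iteration is of the usual Morrey--Campanato type. Extracting a constant cocycle from a sequence of counterexamples is a step that we share with \cite{Feehan,Sil_critical}.

Our contribution is to apply the averaging to a measurable isomorphism with a flat bundle, keeping track of a single number, its mean oscillation. Smooth connections are dense, and for a smooth connection the iteration stops after finitely many steps. Hence we never need to estimate a limiting gauge or to compare transition functions uniformly.
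\end{rmk}

\subsection{Outline}
In Section \ref{sec:Radial_gauges} we find, on each ball, a gauge in which parallel transport is close to the identity on average. In Section \ref{sec:Smoothing} we show that a measurable isomorphism with a flat bundle can be replaced by a smooth one if it is almost parallel on average at one scale. In Section \ref{sec:Existence} we construct the flat bundle and the measurable isomorphism, and prove Theorems \ref{mainthm:Critical} and \ref{mainthm:Morrey}. Appendix \ref{sec:Gradient_inequality}, which is independent of the rest, records a shortened proof of the abstract gradient inequality \cite[Theorem 2]{Feehan}.

\subsection{Notation}
We fix an embedding $G\subset\U(N)$ and give $\CC^{N\times N}$ the Hilbert--Schmidt norm, which is invariant under left and right multiplication by $G$. We use this norm on the Lie algebra of $G$; another choice would only change $\eps$ and $\eps_0$. We also fix a smooth embedding $X\subset\RR^n$. We write $B_r(p)$ for the open Euclidean ball, $X_r:=\bigcup_{p\in X}B_r(p)$, and $\fint$ for a mean value with respect to Lebesgue measure. Constants denoted by $C$ depend only on $n$ and $G\subset\U(N)$, while those denoted by $C_X$ depend only on $(X,g)$ and its embedding. Both may change from line to line.

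\section{Radial gauges on Euclidean balls}
\label{sec:Radial_gauges}

Throughout this section and the next, $A$ is a smooth connection on a smooth principal $G$-bundle $P$ over $X$.

\subsection{Passage to a tubular neighborhood}
In order to work with straight lines, we fix $R>0$ so small that $X_{2R}$ is a tubular neighborhood of $X$, with normal projection $\nu:X_{2R}\to X$. We pull $P$ and $A$ back by $\nu$, keep their names, and write $F$ for the curvature of the pullback. It is bounded on $X_R$. Define
\[
\eta(A):=4^{n+1}\sup_{p\in X,\ 0<r\leq R}\ r^2\fint_{B_r(p)}|F|.
\]
A point $y\in B_r(p)$ has the form $x+\xi$, where $x=\nu(y)\in B^g_{C_Xr}(p)$ and $\xi$ is a normal vector at $x$ with $|\xi|<r$. Moreover, $|F|(y)\leq C_X|F_A|(x)$ and $dy\leq C_X\,d\xi\,d\vol_g(x)$. Integrating first in $\xi$ gives $\int_{B_r(p)}|F|\leq C_Xr^{n-d}r^{d-2}[F_A]$, and so
\begin{equation}
\label{eq:eta_Morrey}
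\eta(A)\leq C_X[F_A].
\end{equation}

\subsection{Choice of a center}
Let $B=B_r(p)$, with $p\in X$ and $0<r\leq R$. For $x,y\in B$, let $T_{xy}:P_y\to P_x$ be parallel transport along the segment from $y$ to $x$. A smooth section $\sigma$ of $P|_B$ represents it by a smooth map $t:B\times B\to G$, defined by
\[
T_{xy}\sigma(y)=\sigma(x)\,t(x,y).
\]

\begin{lem}[A gauge in which parallel transport is small on average]
\label{lem:Radial_gauge}
The section $\sigma$ can be chosen so that
\begin{align}
\label{eq:t_mean}
\fint_B\fint_B|t(x,y)-1|\,dx\,dy&\leq\eta(A),
\\
\label{eq:t_sup}
\sup_{B\times B}|t-1|&\leq4r^2\sup_B|F|.
\end{align}
\end{lem}

\begin{proof}
For a continuous function $f\geq0$ on $B$, let $Sf(x,y):=\int_0^1f(sx+(1-s)y)\,ds$ be its mean on the segment from $y$ to $x$. Then
\begin{equation}
\label{eq:Segment}
\fint_B\fint_BSf(x,y)\,dx\,dy\leq2^n\fint_Bf.
\end{equation}
Indeed, if $s\geq1/2$ and $y$ is fixed, the dilation $x\mapsto sx+(1-s)y$ maps $B$ into itself with Jacobian at least $2^{-n}$; if $s\leq1/2$, exchange $x$ and $y$. (This is the Euclidean form of the segment inequality of \cite{CheegerColding}.)

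Given $z\in B$, transport a point of $P_z$ along the rays from $z$ to obtain a smooth section $\sigma_z$, and let $a=a_z:=\sigma_z^*A$. In coordinates centered at $z$ we have $\sum_kx^ka_k(x)=0$. Consequently $\sum_kx^kF_{kj}=a_j+\sum_kx^k\partial_ka_j$, that is,
\[
\frac{d}{ds}\bigl(s\,a_j(sx)\bigr)=s\sum_kx^kF_{kj}(sx).
\]
Parallel transport along a segment $\gamma$ solves $\dot t=-a(\dot\gamma)t$ with $t(0)=1$, and $t$ is unitary. Integrating these two equations over $[0,1]$ gives
\[
|a_z(x)|\leq2r\,S|F|(x,z)
\quad\text{and}\quad
|t(x,y)-1|\leq2r\,S|a_z|(x,y).
\]
This proves \eqref{eq:t_sup} for every $z$. By the first inequality and \eqref{eq:Segment}, we can choose $z$ so that $\fint_B|a_z|\leq2^{n+1}r\fint_B|F|$. The second inequality and \eqref{eq:Segment} then give \eqref{eq:t_mean}.
\end{proof}

\section{From measurable to smooth isomorphisms}
\label{sec:Smoothing}

Let $Q$ be a principal $G$-bundle with a smooth flat connection over an open set $\Omega$, where $X_{R/2}\subset\Omega\subset X_R$. In this section we give a criterion for $P$ and $Q$ to be isomorphic over $X$.

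\subsection{Mean oscillation of an isomorphism}
Let $Y\to\Omega$ be the bundle whose fiber $Y_x$ consists of the $G$-equivariant maps $Q_x\to P_x$. Its smooth sections are the isomorphisms $Q\to P$, and it lies in the vector bundle
\[
V:=\Hom(Q\times_G\CC^N,\,P\times_G\CC^N).
\]
Local sections $\tau$ of $Q$ and $\sigma$ of $P$ identify $(V_x,Y_x)$ with $(\CC^{N\times N},G)$: the map that sends $\tau(x)$ to $\sigma(x)h$ corresponds to $h\in G$. A change of sections acts by $m\mapsto h_1mh_2$, with $h_1,h_2\in G$. In particular, the norm on matrices defines a norm on $V$.

Fix $\rho=\rho(G)>0$ so that the nearest-point projection $\Pi$ onto $G$ is well defined and smooth, with bounded derivative, on the set $\{m:\dist(m,G)<2\rho\}$. It commutes with the isometries $m\mapsto h_1mh_2$. Hence it defines a smooth fiberwise projection, also called $\Pi$, from the $2\rho$-neighborhood of $Y$ in $V$ onto $Y$.

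The connections on $P$ and $Q$ induce parallel transport $T_{xy}:V_y\to V_x$ along segments. For $0<r\leq R/2$ and a Borel section $u$ of $Y$ over $X_r$, define
\[
\omega_r(u):=\sup_{p\in X}\fint_{B_r(p)}\fint_{B_r(p)}|u(x)-T_{xy}u(y)|\,dx\,dy.
\]
By a \emph{good gauge} over a ball in $\Omega$ centered on $X$, we mean a parallel section $\tau$ of $Q$ together with a section $\sigma$ of $P$ given by Lemma \ref{lem:Radial_gauge}. In a good gauge, $T_{xy}$ is left multiplication by $t(x,y)$, and therefore
\begin{equation}
\label{eq:Transport_error}
|T_{xy}u(y)-u(y)|=|t(x,y)-1|.
\end{equation}

\subsection{Descent to smaller scales}
Averaging reduces the oscillation by a factor proportional to the ratio of two scales, at the cost of an error controlled by the curvature. The next lemma makes this precise.

\begin{lem}[One averaging step]
\label{lem:Step}
There are constants $\delta,\eta_0>0$ and $\theta\in(0,1/2)$, depending only on $n$ and $G$, for which the following holds. Suppose that $\eta(A)\leq\eta_0$, that $0<r\leq R/2$, and that $u$ is a Borel section of $Y$ over $X_r$ with $\omega_r(u)\leq\delta$.
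\begin{enumerate}
\item\label{item:Stop} If $4r^2\sup_{X_R}|F|<\rho$, then $Y$ has a smooth section over $X$.
\item\label{item:Descend} In any case, $Y$ has a Borel section $u'$ over $X_{\theta r}$ with $\omega_{\theta r}(u')\leq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We shall choose $\delta$, then $\theta$, and then $\eta_0\leq\delta$. Fix a nonnegative function $\phi\in C_0^\infty(B_{1/2}(0))$ with integral one, put $\phi_r(x):=r^{-n}\phi(x/r)$, and define a smooth section of $V$ over $X_{r/2}$ by
\[
v(x):=\int\phi_r(x-y)\,T_{xy}u(y)\,dy.
\]
This definition involves no choice of gauge, so we may estimate $v$ in a different gauge on each ball.

Let $p\in X$ and work in a good gauge over $B=B_r(p)$. By \eqref{eq:t_mean} and \eqref{eq:Transport_error} we have $\fint_B\fint_B|u(x)-u(y)|\leq2\delta$. Thus some value $c\in G$ of $u$ obeys $\fint_B|u-c|\leq2\delta$. On $B_{r/2}(p)$, write $v=w+e$, where
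\[
w:=\phi_r*u
\quad\text{and}\quad
e(x):=\int\phi_r(x-y)\bigl(t(x,y)-1\bigr)u(y)\,dy.
\]
Since $w-c=\phi_r*(u-c)$, we have
\begin{equation}
\label{eq:w_and_e}
|w(x)-c|+r|\nabla w(x)|\leq C\delta
\quad\text{and}\quad
|e(x)|\leq C\fint_B|t(x,y)-1|\,dy
\end{equation}
for $x\in B_{r/2}(p)$. Choose $\delta$ so that $C\delta\leq\rho$ in \eqref{eq:w_and_e}. Then $\dist(w(p),G)\leq\rho$.

Under the hypothesis of Item \eqref{item:Stop}, inequality \eqref{eq:t_sup} gives $|e(p)|\leq\sup|t-1|<\rho$. Hence $\dist(v(p),Y_p)<2\rho$ for every $p\in X$, and $\Pi v$ is a smooth section of $Y$ over $X$.

For Item \eqref{item:Descend}, define a Borel section of $Y$ over $X_{\theta r}$ by
\[
u'(x):=
\begin{cases}
\Pi v(x)&\text{if }\dist(v(x),Y_x)<2\rho,\\
u(x)&\text{otherwise}.
\end{cases}
\]
Return to the good gauge over $B$, and put $B':=B_{\theta r}(p)$ and $c':=\Pi w(p)\in G$. For $x\in B'$ we have
\[
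|u'(x)-c'|\leq C|v(x)-w(p)|.
\]
If $|v(x)-w(p)|<\rho$, this holds because $\Pi$ is Lipschitz on the ball of radius $\rho$ about $w(p)$. If not, it holds because $G$ is bounded. Therefore, by \eqref{eq:w_and_e} and \eqref{eq:t_mean},
\[
\fint_{B'}|u'-c'|\leq C\fint_{B'}\bigl(|w-w(p)|+|e|\bigr)\leq C\theta\delta+C\theta^{-n}\eta_0.
\]
Applying \eqref{eq:Transport_error} to $u'$ and using \eqref{eq:t_mean} again, we obtain
\[
\fint_{B'}\fint_{B'}|u'(x)-T_{xy}u'(y)|\,dx\,dy
\leq2\fint_{B'}|u'-c'|+\theta^{-2n}\eta_0
\leq C\theta\delta+C\theta^{-2n}\eta_0.
\]
Choose $\theta$ so that $C\theta\leq1/2$, and then $\eta_0$ so that $C\theta^{-2n}\eta_0\leq\delta/2$. Since $p\in X$ was arbitrary, $\omega_{\theta r}(u')\leq\delta$.
\end{proof}

\begin{prop}[A criterion for isomorphism with a flat bundle]
\label{prop:Isomorphism}
If $\eta(A)\leq\eta_0$ and $Y$ has a Borel section $u$ over $X_{R/2}$ with $\omega_{R/2}(u)\leq\delta$, then $P|_X$ and $Q|_X$ are smoothly isomorphic.
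\end{prop}

\begin{proof}
Apply Item \eqref{item:Descend} of Lemma \ref{lem:Step} repeatedly, until the radius $r=\theta^kR/2$ obeys $4r^2\sup_{X_R}|F|<\rho$. Then apply Item \eqref{item:Stop}.
\end{proof}

Note that $\sup|F|$ affects only the number of steps, and not the constants $\delta$ and $\eta_0$.

\section{Existence of a flat connection}
\label{sec:Existence}

It remains to find $Q$ and $u$. Since $u$ need only be measurable, convergence of transition functions in $L^1$ will suffice.

\subsection{Smooth connections with Morrey-small curvature}

\begin{proof}[Proof of Theorem \ref{mainthm:Morrey}]
If the theorem fails, then by \eqref{eq:eta_Morrey} there are smooth connections $A_i$ on bundles $P_i$ such that $\eta(A_i)\to0$ and no $P_i$ carries a smooth flat connection over $X$. Cover $X$ by finitely many balls $B_{R/2}(p_\alpha)$ with $p_\alpha\in X$, and put $B_\alpha:=B_R(p_\alpha)$ and $\Omega:=\bigcup_\alpha B_\alpha$. Every ball $B_{R/2}(p)$ with $p\in X$ lies in some $B_\alpha$.

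Let $\sigma_\alpha^i$ be a section of $P_i$ over $B_\alpha$ given by Lemma \ref{lem:Radial_gauge}, with transport matrix $t_\alpha^i$, and write $\sigma_\beta^i=\sigma_\alpha^ig_{\alpha\beta}^i$ on each nonempty overlap $B_{\alpha\beta}:=B_\alpha\cap B_\beta$. Computing $T_{xy}\sigma_\beta^i(y)$ in both gauges gives $g_{\alpha\beta}^i(x)\,t_\beta^i(x,y)=t_\alpha^i(x,y)\,g_{\alpha\beta}^i(y)$, so
\[
|g_{\alpha\beta}^i(x)-g_{\alpha\beta}^i(y)|\leq|t_\alpha^i(x,y)-1|+|t_\beta^i(x,y)-1|,
\quad\text{for }x,y\in B_{\alpha\beta}.
\]
By \eqref{eq:t_mean}, the right-hand side tends to zero in $L^1(B_{\alpha\beta}\times B_{\alpha\beta})$. Hence there are points $y_i\in B_{\alpha\beta}$ such that $g_{\alpha\beta}^i-g_{\alpha\beta}^i(y_i)\to0$ in $L^1(B_{\alpha\beta})$. Because $G$ is compact, we may pass to a subsequence and find constants $h_{\alpha\beta}\in G$ with
\begin{equation}
\label{eq:Constant_cocycle}
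g_{\alpha\beta}^i\to h_{\alpha\beta}\quad\text{in }L^1(B_{\alpha\beta}),\quad\text{for all }\alpha,\beta.
\end{equation}
A nonempty triple overlap has positive measure, so the cocycle identity passes to the limit: $h_{\alpha\beta}h_{\beta\gamma}=h_{\alpha\gamma}$. These constants define a flat bundle $Q$ over $\Omega$, with parallel sections $\tau_\alpha$ over $B_\alpha$ related by $\tau_\beta=\tau_\alpha h_{\alpha\beta}$.

For $x\in\Omega$, let $\beta$ be the first index with $x\in B_\beta$, and let $u_i(x):Q_x\to(P_i)_x$ be the equivariant map that sends $\tau_\beta(x)$ to $\sigma_\beta^i(x)$. This defines a Borel section $u_i$. In the good gauge $(\tau_\alpha,\sigma_\alpha^i)$ over $B_\alpha$, it is given by $u_i(x)=g_{\alpha\beta}^i(x)h_{\alpha\beta}^{-1}$, which tends to $1$ in $L^1(B_\alpha)$ by \eqref{eq:Constant_cocycle}. Thus, by \eqref{eq:t_mean} and \eqref{eq:Transport_error},
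\[
\fint_{B_\alpha}\fint_{B_\alpha}|u_i(x)-T_{xy}u_i(y)|\,dx\,dy
\leq2\fint_{B_\alpha}|u_i-1|+\eta(A_i)\to0.
\]
The double mean over a ball $B_{R/2}(p)\subset B_\alpha$ is at most $4^n$ times the left-hand side, so $\omega_{R/2}(u_i)\to0$. For large $i$, Proposition \ref{prop:Isomorphism} shows that $P_i|_X$ is smoothly isomorphic to the flat bundle $Q|_X$, a contradiction.
\end{proof}

\subsection{Sobolev connections with small critical curvature}

\begin{proof}[Proof of Theorem \ref{mainthm:Critical}]
We have $\vol B_r^g(x)\leq C_Xr^d$ for all $r>0$, so H\"older's inequality gives, for any bundle-valued two-form $\Phi$ on $X$,
\[
[\Phi]\leq C_X\|\Phi\|_{L^{d/2}(X)}\leq C_X\|\Phi\|_{L^{s_0}(X)}.
\]
The constants do not depend on $s_0$. We may therefore choose $\eps=\eps(g,G)\in(0,1]$ so that the hypothesis of the theorem implies $[F_A]\leq\eps_0/2$.

Write $A=A_0+a$ with $A_0$ smooth, and choose smooth one-forms $a_j\to a$ in $W^{1,d/2}$. By the Sobolev embedding $W^{1,d/2}\subset L^d$, valid for all $d\geq2$,
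\[
F_{A_0+a_j}=F_{A_0}+d_{A_0}a_j+\tfrac12[a_j,a_j]\to F_A\quad\text{in }L^{d/2}(X).
\]
Hence $[F_{A_0+a_j}]\leq\eps_0$ for large $j$. Theorem \ref{mainthm:Morrey}, applied to the smooth connection $A_0+a_j$ on $P$, completes the proof.
\end{proof}

\appendix

\section{The gradient inequality for Morse--Bott functions}
\label{sec:Gradient_inequality}

The second main theorem of \cite{Feehan} is logically independent of the first. We include a brief proof of it. The idea is that of \cite[Section 3]{Feehan}; we only remove the change of coordinates that straightens the critical set and the second-order expansion of the energy.

\begin{thm}[Optimal {\L}ojasiewicz--Simon gradient inequality]
(See Feehan \cite[Theorem 2]{Feehan}.)
Let $\sX\subset\sG$ and $\sY\subset\sH\subset\sG^*\subset\sX^*$ be continuous embeddings of Banach spaces. Let $\sE$ be a $C^2$ function on an open set $\sU\subset\sX$, and let $\sM:\sU\to\sY$ be a $C^1$ map with $\sE'(x)v=\langle v,\sM(x)\rangle$ for all $x\in\sU$ and $v\in\sX$. Let $x_\infty$ be a critical point, and assume the following.
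\begin{enumerate}
\item Near $x_\infty$, the critical set $\sC$ is a smooth submanifold, and its tangent space at $x_\infty$ is $\Ker\sE''(x_\infty)$ and has a closed complement $\sX_0\subset\sX$.
\item Each $\sM'(x)$ extends to an operator $\sM_1(x)\in\sL(\sG,\sH)$ that depends continuously on $x\in\sU$.
\item The operator $L:=\sM_1(x_\infty)$ has closed range, and its kernel has a closed complement $\sG_0\subset\sG$ containing $\sX_0$.
\end{enumerate}
Then there is a constant $Z>0$ such that $\|\sM(x)\|_\sH\geq Z|\sE(x)-\sE(x_\infty)|^{1/2}$ for all $x$ in a neighborhood of $x_\infty$ in $\sX$.
\end{thm}

\begin{proof}
By the Open Mapping Theorem, there is a constant $c>0$ with $\|L\xi\|_\sH\geq2c\|\xi\|_\sG$ for all $\xi\in\sG_0$. Choose a ball $W\subset\sU$ about $x_\infty$ on which $\|\sM_1-L\|\leq c$. The addition map $\sC\times\sX_0\to\sX$ has invertible derivative at $(x_\infty,0)$. Hence every $x\in W$ close enough to $x_\infty$ equals $k+\xi$, where $\xi\in\sX_0$ and $k\in W$ is joined to $x_\infty$ by a smooth path in $\sC$. In particular, $\sM(k)=0$ and $\sE(k)=\sE(x_\infty)$. For $t\in[0,1]$,
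\[
\|\sM(k+t\xi)-tL\xi\|_\sH=\Bigl\|\int_0^t\bigl(\sM_1(k+s\xi)-L\bigr)\xi\,ds\Bigr\|_\sH\leq c\|\xi\|_\sG.
\]
Taking $t=1$ gives $\|\sM(x)\|_\sH\geq c\|\xi\|_\sG$. If $\kappa\geq1$ bounds the norm of the embedding $\sH\subset\sG^*$, the same estimate gives
\[
|\sE(x)-\sE(x_\infty)|\leq\int_0^1|\langle\xi,\sM(k+t\xi)\rangle|\,dt\leq\kappa(\|L\|+c)\|\xi\|_\sG^2.
\]
The conclusion follows with $Z=c\,(\kappa(\|L\|+c))^{-1/2}$.
\end{proof}

\end{document}
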